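\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Vol}{\mathrm V}
\newcommand{\SG}{({\rm SG}_{d_f,d_w})}

\title{Weak monotonicity on weighted graphs\\ from a quadratic inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alonso Ruiz, Baudoin and Chen showed that a weak Bakry--\'Emery estimate on a sub-Gaussian graph implies weak monotonicity of the $L^p$ heat kernel functionals for $1\le p\le2$. We obtain their theorem by completing a square in the Dirichlet form and averaging over truncations. Their results on strongly recurrent graphs and on ball averaged functionals also receive short, self-contained proofs.
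\end{abstract}

\tableofcontents

\section{Introduction}

Smoothing properties of a Markov semigroup control how fast it moves a function. Ledoux~\cite{Ledoux} used this principle to prove Buser's inequality, and it supplies the pseudo-Poincar\'e inequalities from which Bakry, Coulhon, Ledoux and Saloff-Coste~\cite{BCLS} derive Gagliardo--Nirenberg inequalities. On fractal spaces the appropriate smoothing property is the weak Bakry--\'Emery estimate of~\cite{ABCRST}, a H\"older bound for the semigroup acting on bounded functions.

\medskip

Alonso Ruiz, Baudoin and Chen~\cite{ABC} recently carried this theory over to weighted graphs. Their central result, Theorem~\ref{thm:wBE} below, turns the weak Bakry--\'Emery estimate into a comparison between the $L^p$ oscillations of a function at any two time scales. Its proof constructs an operator between spaces of functions of two variables, bounds it in $L^2$ through a recursion for its adjoint, bounds it in a weighted $L^\infty$ space, and concludes by the Riesz--Thorin theorem and duality. The purpose of this paper is to replace that construction by one elementary inequality for the Dirichlet form. We also prove the other three main theorems of~\cite{ABC}.

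\subsection*{The setting}

Consider a connected, locally finite graph $G=(V,E)$ with graph distance $d$. It carries symmetric conductances $c_{xy}\ge0$, which for $x\ne y$ are positive exactly on edges; $c_{xx}$ may be positive. Put $m(x)=\sum_yc_{xy}\in(0,\infty)$. The walk $(X_n)$ with transition probabilities $\pi(x,y)=c_{xy}/m(x)$ has Markov operator $P$ and symmetric heat kernel $p_n(x,y)=\mathbb P^x(X_n=y)/m(y)$. For $1\le p<\infty$ and a real function $f\in\ell^p=\ell^p(V,m)$, the heat kernel functionals are
\[
 \cN_{p,n}(f):=\Big(\sum_{x,y\in V}|f(x)-f(y)|^p\,p_n(x,y)m(x)m(y)\Big)^{1/p}.
\]
The edge gradient norm is $\|\nabla_pf\|_p:=\cN_{p,1}(f)$, and $\|f\|_{p,\alpha}:=\sup_{n\ge1}n^{-\alpha}\cN_{p,n}(f)$. \emph{Weak monotonicity} with exponent $\alpha$ is the estimate
\begin{equation}\tag{${\rm WM}_{p,\alpha}$}
 \cN_{p,r}(f)\le C(r/s)^\alpha\cN_{p,s}(f),
 \qquad f\in\ell^p,\quad r\ge s\ge1\text{ integers}.
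\end{equation}
Its special case $s=1$ is called property $\mathrm P(p,\alpha)$.

\subsection*{Hypotheses, main results}

The \emph{diagonal lower bound} requires that, for some $\varepsilon_{\rm L}>0$,
\begin{equation}\label{eq:LB}\tag{LB}
 \pi(x,x)\ge\varepsilon_{\rm L},\qquad x\in V.
\end{equation}
Given $d_f>0$ and $d_w\ge2$, we abbreviate
\[
 \delta:=\frac{d_f}{d_w},\qquad
 \omega:=\frac{d_w}{d_w-1}\in(1,2],\qquad
 \rho_n(x,y):=\frac{d(x,y)}{n^{1/d_w}}.
\]
The \emph{sub-Gaussian estimates} $\SG$ say that, for all $n\ge1$,
\begin{align}
 p_n&\le c_1n^{-\delta}\exp(-c_2\rho_n^\omega)&&\text{on }V\times V,\label{eq:upper}\\
 p_n+p_{n+1}&\ge c_3n^{-\delta}\exp(-c_4\rho_n^\omega)&&\text{on }\{d\le n\}.\label{eq:lower}
\end{align}
For $0<\kappa<d_w$, the \emph{weak Bakry--\'Emery condition} is
\begin{equation}\label{eq:wBE}\tag{${\rm wBE}(\kappa)$}
 |P^nf(x)-P^nf(y)|\le C\min\{1,\rho_n(x,y)^\kappa\}\|f\|_\infty
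\end{equation}
for all bounded $f$, all $n\ge1$ and all $x,y\in V$.

The following four statements are those of~\cite{ABC}, with the same numbering. The first gives the exponent available without any regularity.

\begin{mainthm}\label{thm:general}
Let $1\le p<\infty$ and $\alpha_p=1/\min\{p,2\}$. For $\alpha\ge\alpha_p$ and $f\in\ell^p$,
\[
 \|\nabla_pf\|_p\le\|f\|_{p,\alpha}\le C_p\|\nabla_pf\|_p,
\]
where $C_p=1$ if $p\le2$. If~\eqref{eq:LB} holds, so does $({\rm WM}_{p,\alpha_p})$, with a constant determined by $p$ and $\varepsilon_{\rm L}$.
\end{mainthm}

The central theorem lowers this exponent, for $p<2$, to
\[
 \beta_p(\kappa):=\frac1p+\Big(1-\frac2p\Big)\frac\kappa{d_w}.
\]

\begin{mainthm}\label{thm:wBE}
Let $1\le p\le2$. Condition~\eqref{eq:wBE} implies $\mathrm P(p,\beta_p(\kappa))$. Together with~\eqref{eq:LB} and $\SG$, it implies $({\rm WM}_{p,\beta_p(\kappa)})$.
\end{mainthm}

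The new step is Lemma~\ref{lem:square}. It bounds the energy of a bounded function at a large scale by a sum at a small scale, in which each pair of vertices contributes the \emph{smaller} of a quadratic and a linear term. Integrating this minimum over the truncations of $f$ produces $|f(x)-f(y)|^p$ with the required power of the ratio of the scales.

The hypothesis of Theorem~\ref{thm:wBE} holds with an explicit $\kappa$ on strongly recurrent graphs.

\begin{mainthm}\label{thm:recurrent}
If~\eqref{eq:LB} and $\SG$ hold with $1\le d_f<d_w$, then so do $({\rm wBE}(d_w-d_f))$ and, for $1\le p\le2$, $({\rm WM}_{p,\beta_p(d_w-d_f)})$.
\end{mainthm}

We compare $P^nf(x)$ with $P^nf(y)$ by running the walk from $x$ until it hits $y$. The proof in~\cite{ABC} imports resistance estimates from~\cite{BCK} and a sharp bound on the time derivative of the heat kernel, obtained by the method of~\cite{Dungey}. Here H\"older continuity in time is enough, and each ingredient is derived directly from the hypotheses.

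The last theorem concerns the ball averaged functionals. With $B(x,r)$ the closed ball and $\Vol(x,r)=m(B(x,r))$, these are
\[
 \cB_{p,r}(f):=\Big(\sum_{x\in V}\frac{m(x)}{\Vol(x,r)}\sum_{y\in B(x,r)}|f(x)-f(y)|^pm(y)\Big)^{1/p}.
\]

\begin{mainthm}\label{thm:balls}
Suppose that $m_*:=\inf_xm(x)>0$ and that $c_Vr^{d_f}\le\Vol(x,r)\le C_Vr^{d_f}$ for $x\in V$ and $r\ge1$, with $c_V,C_V,d_f>0$. For $1\le p<\infty$, $f\in\ell^p$ and real $r\ge s\ge1$,
\[
 \cB_{p,r}(f)\le C(r/s)^{1+(d_f-1)/p}\cB_{p,s}(f).
\]
\end{mainthm}

We chain averages along geodesics of $G$ itself. This removes the net, the partition, the auxiliary graph and the separate argument for small $s$ used in~\cite{ABC}.

\subsection*{Relation to earlier work}

\paragraph{Heat kernel functionals.}
Telescoping $I-P^n$ against a smoothing bound is the argument of~\cite{Ledoux}. In~\cite[Section~3.4]{ABCRST} it gives a pseudo-Poincar\'e inequality with exponent $\beta_p(\kappa)$. The quadratic term of Lemma~\ref{lem:square}, taken alone, is Ball's Markov type inequality for the line~\cite{Ball}. Reaching $p<2$ by integrating a quadratic inequality goes back to Schoenberg~\cite{Schoenberg}, and its use in~\cite[Proposition~4.1]{ABC} for the exponent $1/p$ is the model for ours. The use of truncations is classical~\cite{BCLS}, and the integral over their height is the one familiar from real interpolation.

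We claim no new idea for Theorem~\ref{thm:general}, which is included for completeness. For $p>2$ we reproduce the forward--backward martingale argument of Naor, Peres, Schramm and Sheffield~\cite{NPSS}, directly for the measure $m$. The comparison of two times is that of~\cite[Lemma~4.2]{ABC}; compare the argument attributed to Braverman in~\cite[Lemma~7.13]{Naor}.

\paragraph{Strong recurrence.}
For diffusions, the estimate $({\rm wBE}(d_w-d_f))$ is \cite[Theorem~3.7]{ABCRST}, which rests on Barlow's resolvent estimate~\cite[Theorem~3.40]{Barlow}. The idea of obtaining H\"older regularity from hitting times of points belongs to that probabilistic theory. Gao and Yang~\cite{GY} gave an analytic proof through the Poisson equation.

\paragraph{Ball averages.}
Counting geodesics under polynomial growth comes from~\cite{CSC,Chen}, and chains of averages are a standard device in proofs of Poincar\'e inequalities. Two-scale comparisons under Poincar\'e and capacity hypotheses are proved in~\cite{BPY}.

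\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains three elementary tools. Theorems~\ref{thm:general} and~\ref{thm:wBE} are proved in Section~\ref{sec:heat}, Theorem~\ref{thm:recurrent} in Section~\ref{sec:recurrent}, and Theorem~\ref{thm:balls} in Section~\ref{sec:balls}. For Theorem~\ref{thm:wBE}, only Sections~\ref{sec:prelim} and~\ref{sec:main} are needed. No result from the references is assumed in the proofs.

\medskip

Constants $c,C>0$ may vary from line to line. They never depend on the functions, vertices or scales under consideration.

\section{Heat kernels and truncations}\label{sec:prelim}

\subsection{Measures on pairs of vertices}

For $n\ge0$, give $(x,y)\in V\times V$ the mass $\nu_n(x,y):=p_n(x,y)m(x)m(y)$, and write $Df(x,y):=f(x)-f(y)$. The measure $\nu_n$ is symmetric, is carried by $\{d\le n\}$, and has both marginals equal to $m$. Hence $\cN_{p,n}(f)=\|Df\|_{L^p(\nu_n)}\le2\|f\|_p$. The operator $P$ is a self-adjoint contraction of $\ell^2$, and expanding the product gives
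\begin{equation}\label{eq:parts}
 \int Du\,Dv\,d\nu_n=2\langle u,(I-P^n)v\rangle,\qquad u,v\in\ell^2.
\end{equation}
We write $\cE(u,v):=\langle u,(I-P)v\rangle$, so that $\|\nabla_2u\|_2^2=2\cE(u,u)$.

For $i,j,k\ge0$, give $(o,x,y,z)\in V^4$ the mass
\[
 p_i(o,x)p_j(o,y)p_k(o,z)\,m(o)m(x)m(y)m(z).
\]
The marginals of $(x,y)$, $(x,z)$ and $(z,y)$ are $\nu_{i+j}$, $\nu_{i+k}$ and $\nu_{j+k}$. By Minkowski's inequality,
\begin{equation}\label{eq:triangle}
 \cN_{p,i+j}(f)\le\cN_{p,i+k}(f)+\cN_{p,j+k}(f).
\end{equation}
The case $k=0$ shows that $n\mapsto\cN_{p,n}(f)$ is subadditive.

\subsection{Sub-Gaussian profiles}

For $c>0$ and $n\ge1$, let
\[
 \Phi_{n,c}:=n^{-\delta}\exp(-c\rho_n^\omega)\1_{\{d\le3n\}}.
\]
Every such profile lies below a multiple of the heat kernel at a later time. This is a standard comparison; see~\cite[Lemma~2.3]{ABCRST} and~\cite[Lemma~4.7]{ABC}.

\begin{lemma}\label{lem:profile}
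Assume~\eqref{eq:LB} and $\SG$. For each $c>0$ there are an integer $A\ge4$ and a constant $C$ such that $\Phi_{n,c}\le Cp_j$ whenever $n\ge1$ and $An\le j\le2An$.
\end{lemma}

\begin{proof}
By~\eqref{eq:LB}, $p_j\ge\varepsilon_{\rm L}p_{j-1}$. Since $3n\le(A-1)n\le j-1\le2An$, the bound~\eqref{eq:lower} at time $j-1$ gives, on $\{d\le3n\}$,
\[
 (1+\varepsilon_{\rm L}^{-1})p_j\ge c_3(2An)^{-\delta}\exp\big(-c_4(A-1)^{-\omega/d_w}\rho_n^\omega\big).
\]
Choose $A$ so that $c_4(A-1)^{-\omega/d_w}\le c$.
\end{proof}

\subsection{Averaging over truncations}

Let $f\in\ell^p$ with $1\le p\le2$. For $a\in\R$ and $\tau>0$, set
\[
 f_{a,\tau}(x):=\int_0^{f(x)}\1_{[a,a+\tau]}(t)\,dt.
\]
Then $|f_{a,\tau}|\le\min\{|f|,\tau\}$, so $f_{a,\tau}\in\ell^2$ and $\|f_{a,\tau}\|_\infty\le\tau$.

Fix $x,y$ and let $h=|Df(x,y)|$. The number $|Df_{a,\tau}(x,y)|$ is the length of the intersection of $[a,a+\tau]$ with a fixed interval of length $h$. As a function of $a$, its graph is a trapezoid with base $h+\tau$, height $\min\{h,\tau\}$ and slopes $\pm1$. Therefore
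\begin{equation}\label{eq:trapezoid}
 \frac1\tau\int_\R|Df_{a,\tau}|\,da=h,\qquad
 \frac1\tau\int_\R|Df_{a,\tau}|^2\,da=\psi_\tau(h),
\end{equation}
where
\begin{equation}\label{eq:psi}
 \psi_\tau(h):=\Big(1-\frac{\min\{h,\tau\}}{3\max\{h,\tau\}}\Big)\min\{h^2,\tau h\}.
\end{equation}
The factor in parentheses lies between $2/3$ and $1$.

\section{Weak monotonicity of heat kernel functionals}\label{sec:heat}

We first treat arbitrary graphs and then use the weak Bakry--\'Emery condition. The two subsections are independent.

\subsection{The general exponent}

Theorem~\ref{thm:general} follows from a bound at multiples of a given time.

\begin{lemma}\label{lem:multiples}
For $1\le p<\infty$, $f\in\ell^p$ and integers $n,s\ge1$, one has $\cN_{p,ns}(f)\le C_pn^{\alpha_p}\cN_{p,s}(f)$, with $C_p=1$ if $p\le2$.
\end{lemma}

\begin{proof}
Since $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$, the spectral theorem and~\eqref{eq:parts} give the case $p=2$. If $p<2$, apply this case to $f_{a,\tau}$ and integrate in $a$:
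\[
 \int\psi_\tau(|Df|)\,d\nu_{ns}\le n\int\psi_\tau(|Df|)\,d\nu_s.
\]
For $p=1$, divide by $\tau$ and let $\tau\downarrow0$, using dominated convergence. For $1<p<2$, integrate against $\tau^{p-3}d\tau$; by scaling, $\int_0^\infty\psi_\tau(h)\tau^{p-3}d\tau=c_ph^p$ with $0<c_p<\infty$.

Let $p>2$. On any measure space, functions $U,Z\in L^p$ with $\int|U|^{p-2}UZ=0$ satisfy
\begin{equation}\label{eq:smooth}
 \|U+Z\|_p^2\le\|U\|_p^2+(p-1)\|Z\|_p^2.
\end{equation}
Indeed, for $U\ne0$ the function $F(t)=\|U+tZ\|_p^p$ is $C^2$ and convex with $F'(0)=0$, hence positive. H\"older's inequality gives $F''\le p(p-1)F^{1-2/p}\|Z\|_p^2$. Thus $(F^{2/p})''\le\frac2pF^{2/p-1}F''\le2(p-1)\|Z\|_p^2$, and~\eqref{eq:smooth} follows.

Let $Q=P^s$ and $Y_i=X_{is}$, under the measure $\sum_xm(x)\mathbb P^x$. For $k\ge1$,
\[
 f(Y_{2k})-f(Y_0)=\sum_{j=1}^k\big(f(Y_{2j})-Qf(Y_{2j-1})\big)-\sum_{j=1}^k\big(f(Y_{2j-2})-Qf(Y_{2j-1})\big).
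\]
Time reversal exchanges the two sums, so they have the same $L^p$ norm. The $j$th term of the first sum has mean zero given $Y_0,\dots,Y_{2j-1}$. Its norm is at most $\cN_{p,s}(f)+\|f-Qf\|_p\le2\cN_{p,s}(f)$, by Jensen's inequality. Iterating~\eqref{eq:smooth} gives $\cN_{p,2ks}(f)\le4\sqrt{(p-1)k}\,\cN_{p,s}(f)$. Odd multiples follow by subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound for $\|f\|_{p,\alpha}$ is Lemma~\ref{lem:multiples} with $s=1$, and the lower bound holds by definition. Assume~\eqref{eq:LB}, let $r\ge s$, and put $n=\lceil r/s\rceil\le2r/s$ and $i=\lceil r/2\rceil\le ns$. Then $\varepsilon_{\rm L}p_r\le p_{2i}$, so~\eqref{eq:triangle} with $j=i$ and $k=ns-i$ yields
\[
 \varepsilon_{\rm L}^{1/p}\cN_{p,r}(f)\le\cN_{p,2i}(f)\le2\cN_{p,ns}(f)\le2C_p(2r/s)^{\alpha_p}\cN_{p,s}(f).\qedhere
\]
\end{proof}

\subsection{The weak Bakry--\'Emery exponent}\label{sec:main}

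Fix integers $n,s\ge1$ and define
\[
 W(x,y):=\sum_{k=0}^{n-1}\|p_{ks}(x,\cdot)-p_{ks}(y,\cdot)\|_1.
\]
We deduce Theorem~\ref{thm:wBE} from the next estimate, which holds on every weighted graph.

\begin{proposition}\label{prop:main}
For $1\le p\le2$ and $f\in\ell^p$,
\begin{equation}\label{eq:main}
 \int|Df|^p\,d\nu_{ns}\le3n^{p-1}\int W^{2-p}|Df|^p\,d\nu_s.
\end{equation}
\end{proposition}

We begin with the quadratic inequality.

\begin{lemma}\label{lem:square}
For every bounded $u\in\ell^2$,
\[
 \int(Du)^2\,d\nu_{ns}\le\int\min\big\{n(Du)^2,\;2\|u\|_\infty W|Du|\big\}\,d\nu_s.
\]
\end{lemma}

\begin{proof}
Let $S(\lambda)=1+\lambda+\dots+\lambda^{n-1}$ and $v=S(P^s)u$. Then $|Dv|\le\|u\|_\infty W$ and $(I-P^s)v=(I-P^{ns})u$. On $[-1,1]$ we have $0\le S\le n$, and hence $(1-\lambda)S\ge(1-\lambda)S^2/n$. By~\eqref{eq:parts} and the spectral theorem,
\[
 J:=\int(Du)^2\,d\nu_{ns}=\int Du\,Dv\,d\nu_s\ge\frac1n\int(Dv)^2\,d\nu_s.
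\]
Consequently,
\[
 J=2J-J\le\int\Big(2Du\,Dv-\frac{(Dv)^2}n\Big)d\nu_s.
\]
Completing the square shows that the integrand is at most $n(Du)^2$. Dropping its second term shows that it is at most $2\|u\|_\infty W|Du|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $h=|Df|$. Apply Lemma~\ref{lem:square} to $f_{a,\tau}$ and integrate against $da/\tau$. The integral of a minimum is at most the minimum of the integrals, so Tonelli's theorem, \eqref{eq:trapezoid} and~\eqref{eq:psi} give
\begin{equation}\label{eq:min}
 \frac23\int\min\{h^2,\tau h\}\,d\nu_{ns}\le\int\min\{nh^2,2\tau Wh\}\,d\nu_s,\qquad\tau>0.
\end{equation}
For $1<p<2$, integrate~\eqref{eq:min} against $\tau^{p-3}d\tau$ and use, on both sides,
\[
 \int_0^\infty\min\{\xi,\tau\eta\}\,\tau^{p-3}\,d\tau=\frac{\xi^{p-1}\eta^{2-p}}{(p-1)(2-p)},\qquad\xi,\eta\ge0.
\]
The denominators cancel, leaving $\frac23\int h^p\,d\nu_{ns}\le n^{p-1}\int(2W)^{2-p}h^p\,d\nu_s$, which implies~\eqref{eq:main}. The endpoints follow from~\eqref{eq:min} by monotone convergence: for $p=2$ let $\tau\uparrow\infty$, and for $p=1$ divide by $\tau$ and let $\tau\downarrow0$.
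\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wBE}]
Put $\gamma=\kappa/d_w<1$ and $\beta=\beta_p(\kappa)$. Testing~\eqref{eq:wBE} with the sign of $p_{ks}(x,\cdot)-p_{ks}(y,\cdot)$, we get
\[
 W\le2+C\rho_s^\kappa\sum_{k=1}^{n-1}k^{-\gamma}\le Cn^{1-\gamma}(1+\rho_s^\kappa).
\]
Since $p-1+(2-p)(1-\gamma)=p\beta$ and $0\le2-p\le1$, Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:weighted}
 \cN_{p,ns}(f)^p\le Cn^{p\beta}\int(1+\rho_s^\kappa)|Df|^p\,d\nu_s,\qquad n,s\ge1.
\end{equation}
For $s=1$ this is $\mathrm P(p,\beta)$, because $\rho_1\le1$ on the support of $\nu_1$.

Now assume also~\eqref{eq:LB} and $\SG$. By~\eqref{eq:upper} and Lemma~\ref{lem:profile}, there is an integer $A$ such that
\begin{equation}\label{eq:absorb}
 (1+\rho_k^\kappa)p_k\le C\Phi_{k,c_2/2}\le Cp_j,\qquad k\ge1,\quad Ak\le j\le2Ak.
\end{equation}
Given $r\ge s$, take $n=A\lceil r/s\rceil$, so that $Ar\le ns\le2Ar$. We use~\eqref{eq:absorb} with $k=r$, then~\eqref{eq:weighted} together with~\eqref{eq:absorb} for $k=s$, and finally subadditivity:
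\[
 \cN_{p,r}(f)\le C\cN_{p,ns}(f)\le Cn^\beta\cN_{p,As}(f)\le C(r/s)^\beta\cN_{p,s}(f).\qedhere
\]
\end{proof}

\begin{remark}
When $s=1$, only the values of $W$ on edges enter~\eqref{eq:main}. Thus $\mathrm P(p,\beta_p(\kappa))$ requires~\eqref{eq:wBE} only for adjacent vertices, which recovers~\cite[Theorem~4.13]{ABC}.
\end{remark}

\section{Weak Bakry--\'Emery estimates under strong recurrence}\label{sec:recurrent}

In this section we prove Theorem~\ref{thm:recurrent}. We assume its hypotheses throughout, and set $\kappa=d_w-d_f$ and $\gamma=\kappa/d_w=1-\delta\in(0,1)$.

\subsection{Hitting a vertex}

The first lemma is the known upper bound on effective resistance; see~\cite{BCK}. We read it off from the heat kernel.

\begin{lemma}\label{lem:Morrey}
For $f\in\ell^2$ and $x,y\in V$, one has $|f(x)-f(y)|^2\le Cd(x,y)^\kappa\cE(f,f)$.
\end{lemma}

\begin{proof}
Let $x\ne y$, $n=\lceil d(x,y)^{d_w}\rceil$ and $g=\sum_{k=0}^{n-1}p_k(x,\cdot)$. Telescoping gives $\cE(f,g)=f(x)-P^nf(x)$ for all $f\in\ell^2$. In particular $\cE(g,g)\le g(x)\le Cn^\gamma$, by~\eqref{eq:upper} and $p_0\le p_1/\varepsilon_{\rm L}$. The Cauchy--Schwarz inequality yields
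\begin{equation}\label{eq:point}
 |f(x)-P^nf(x)|^2\le Cn^\gamma\cE(f,f),
\end{equation}
and the same holds at $y$.

If $p_n(x,a)p_n(y,b)>0$, then $d(a,b)\le3n$. As $\rho_n(x,y)\le1$ and $\omega\le2$, we also have $\rho_n(a,b)^\omega\le3\big(\rho_n(a,x)^\omega+1+\rho_n(y,b)^\omega\big)$. By~\eqref{eq:upper} and Lemma~\ref{lem:profile},
\[
 p_n(x,a)p_n(y,b)\le Cn^{-\delta}\Phi_{n,c_2/3}(a,b)\le Cn^{-\delta}p_{An}(a,b).
\]
Apply Jensen's inequality for the probability measure $p_n(x,a)p_n(y,b)m(a)m(b)$, and then Lemma~\ref{lem:multiples} with $p=2$:
\[
 |P^nf(x)-P^nf(y)|^2\le Cn^{-\delta}\cN_{2,An}(f)^2\le Cn^\gamma\cE(f,f).
\]
Together with~\eqref{eq:point} and $n^\gamma\le2d(x,y)^\kappa$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:hitting}
Let $T=\inf\{j\ge0:X_j=y\}$. Then $\mathbb P^x(T\ge k)\le Cd(x,y)^\kappa k^{-\gamma}$ for all integers $k\ge1$.
\end{lemma}

\begin{proof}
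Put $\lambda=e^{-1/k}$, $g=\sum_{j\ge0}\lambda^jp_j(\cdot,y)\in\ell^2$ and $v=(g-g(x))_+\in\ell^2$. The strong Markov property gives $g(x)=\mathbb E^x[\lambda^T]g(y)$, where $\lambda^\infty=0$. By~\eqref{eq:lower},
\[
 2g(y)\ge e^{-2}\sum_{j=1}^k\big(p_j(y,y)+p_{j+1}(y,y)\big)\ge ck^\gamma.
\]
Therefore
\[
 v(y)=g(y)\,\mathbb E^x[1-\lambda^T]\ge ck^\gamma\,\mathbb P^x(T\ge k).
\]
On the other hand, $(Dv)^2\le Dv\,Dg$ and $(I-P)g\le(I-\lambda P)g=p_0(\cdot,y)$. Since $v\ge0$, it follows that $\cE(v,v)\le\cE(v,g)\le v(y)$. As $v(x)=0$, Lemma~\ref{lem:Morrey} gives $v(y)^2\le Cd(x,y)^\kappa v(y)$, that is, $v(y)\le Cd(x,y)^\kappa$.
\end{proof}

\subsection{From regularity in time to regularity in space}

\begin{lemma}\label{lem:time}
For $0<\theta<1$, $y\in V$, $n\ge1$ and $0\le k\le n$,
\[
 \|p_n(y,\cdot)-p_{n-k}(y,\cdot)\|_1\le C_\theta(k/n)^\theta.
\]
\end{lemma}

\begin{proof}
The left side is at most $2$, so we may assume $1\le k\le n/4$. By~\eqref{eq:LB}, the self-adjoint operator $P-\varepsilon_{\rm L}I$ has nonnegative entries and row sums $1-\varepsilon_{\rm L}$. Hence the spectrum of $P$ lies in $[-1+2\varepsilon_{\rm L},1]$, and $\|(I-P)P^b\|_{2\to2}\le C/b$ for $b\ge1$. Write $j\ge3$ as $j=2a+b$ with $a=\lfloor j/3\rfloor$. Since $\|p_a(z,\cdot)\|_2^2=p_{2a}(z,z)\le Cj^{-\delta}$ for every $z$,
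\[
 |p_j(y,z)-p_{j+1}(y,z)|=\big|\langle(I-P)P^bp_a(y,\cdot),p_a(z,\cdot)\rangle\big|\le Cj^{-1-\delta}.
\]
Summing over $n-k\le j<n$ gives $|p_n-p_{n-k}|\le C(k/n)n^{-\delta}$. Also $|p_n-p_{n-k}|\le C\Phi_{n,c_2}$, by~\eqref{eq:upper}. A geometric mean of the two bounds and Lemma~\ref{lem:profile} give
\[
 |p_n-p_{n-k}|\le C(k/n)^\theta\,\Phi_{n,(1-\theta)c_2}\le C_\theta(k/n)^\theta p_{An}
\]
for some $A=A(\theta)$. Finally, $\|p_{An}(y,\cdot)\|_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
Fix $\theta\in(\gamma,1)$ and let $\|f\|_\infty\le1$. By the strong Markov property at the hitting time $T$ of $y$,
\[
 |P^nf(x)-P^nf(y)|\le\mathbb E^x\big[|P^{n-T}f(y)-P^nf(y)|;\,T\le n\big]+2\,\mathbb P^x(T>n).
\]
Lemma~\ref{lem:time} bounds the right side by $Cn^{-\theta}\mathbb E^x[(T\wedge n)^\theta]$. Since $k^\theta-(k-1)^\theta\le k^{\theta-1}$, Lemma~\ref{lem:hitting} gives
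\[
 \mathbb E^x[(T\wedge n)^\theta]\le\sum_{k=1}^nk^{\theta-1}\mathbb P^x(T\ge k)\le Cd(x,y)^\kappa n^{\theta-\gamma}.
\]
Thus $|P^nf(x)-P^nf(y)|\le C\rho_n(x,y)^\kappa$. This difference is also at most $2$, so~\eqref{eq:wBE} holds. Theorem~\ref{thm:wBE} now gives weak monotonicity.
\end{proof}

\section{Weak monotonicity for ball averages}\label{sec:balls}

This section uses only the metric and the measure.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
As $\cB_{p,r}=\cB_{p,\lfloor r\rfloor}$ and $\lfloor r\rfloor/\lfloor s\rfloor\le2r/s$, we may take $r$ and $s$ to be integers. Put $t=\lfloor s/3\rfloor$ and $\ell=s-2t$, so that $t\le s/3\le\ell$. We have $\Vol(z,t)\ge cs^{d_f}$ for all $z$; when $t=0$ this follows from $m_*>0$. Let $\bar f(z)$ be the $m$-average of $f$ over $B(z,t)$, and set
\[
 e(a):=s^{-d_f}\sum_{b\in B(a,s)}|f(a)-f(b)|^pm(b),
 \qquad\text{so that}\qquad\|e\|_1\le C_V\cB_{p,s}(f)^p.
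\]
Since $2t+\ell=s$, Jensen's inequality gives, whenever $d(z,z')\le\ell$,
\begin{equation}\label{eq:step}
 |f(z)-\bar f(z)|^p\le Ce(z),\qquad
 |\bar f(z)-\bar f(z')|^p\le Cs^{-d_f}\sum_{a\in B(z,t)}e(a)m(a).
\end{equation}

Let $0<d(x,y)\le r$ and $k=\lceil d(x,y)/\ell\rceil\le4r/s$. On a geodesic from $x$ to $y$, let $z_i$ be the vertex at distance $i\ell$ from $x$ for $0\le i<k$, and let $z_k=y$. The balls $B(z_i,t)$, $i<k$, lie in $B(x,2r)$. A vertex $a$ belongs to at most three of them, because $a\in B(z_i,t)$ forces $|d(x,a)-i\ell|\le\ell$. By H\"older's inequality and~\eqref{eq:step},
\[
 |f(x)-f(y)|^p\le C\big(e(x)+e(y)\big)+C(r/s)^{p-1}s^{-d_f}\sum_{a\in B(x,2r)}e(a)m(a).
\]
Multiply by $m(x)m(y)/\Vol(x,r)$ and sum over such pairs. We have $\Vol(a,2r)\le Cr^{d_f}$ and $\sum_{x\in B(y,r)}m(x)/\Vol(x,r)\le C_V/c_V$. Hence
\[
 \cB_{p,r}(f)^p\le C\big(1+(r/s)^{p-1+d_f}\big)\|e\|_1\le C(r/s)^{p-1+d_f}\cB_{p,s}(f)^p.\qedhere
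\]
\end{proof}

\end{document}
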